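\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title{Laplacians, blocks, and the Abel--Jacobi map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Laplacian lattice of a connected graph is the integer span of the rows of its Laplacian matrix. We prove that two graphs have the same Laplacian lattice if and only if they differ by two elementary operations, neither of which changes the isomorphism type of a block. It follows that a 2-connected graph is determined up to isomorphism by the image of its Abel--Jacobi map, by its Riemann--Roch function, or by its $L$-functions. This answers a question of Labib and Lei.
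\end{abstract}

\maketitle

\section{Introduction.}

A finite graph carries a theory of divisors much like that of an algebraic curve \cite{BHN,BN}. A \emph{divisor} on a graph $G$ is an integer combination of its vertices. It is \emph{principal} if it lies in the \emph{Laplacian lattice} $\Lambda(G)$, the integer span of the rows of the Laplacian matrix. Divisors modulo principal divisors form the group $\Pic(G)$, whose degree zero part is the finite group $\Jac(G)$. The \emph{Abel--Jacobi map} sends each vertex to its class, and we write $W(G)\subset\Pic(G)$ for its image. Here and below, graphs are finite, connected, and loopless, parallel edges are allowed, and \emph{2-connected} means free of cut-vertices.

How much of $G$ does this theory remember? Booher and Voloch recovered a curve of genus at least two over a finite field from the $L$-functions of its unramified abelian covers \cite{BV}. Extending Lorenzini's zeta function \cite{Lor}, Labib and Lei recently attached analogous $L$-functions to a graph, and they proved that the $L$-functions of a bridgeless graph determine its Laplacian lattice \cite{LL}. By a result of Manjunath, the lattice in turn determines the graph when every two vertices are adjacent \cite[Cor.~5]{Man}. Manjunath also bounded the number of graphs with a given lattice in terms of its Delaunay triangulations. However, non-isomorphic bridgeless graphs can share a lattice, and Labib and Lei asked what must be added to the $L$-functions in order to recover the graph.

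We show that for a 2-connected graph nothing need be added, and for an arbitrary graph we describe the ambiguity exactly. The first statement is a Torelli theorem. A \emph{uniform cycle} is obtained from a cycle of length $n\ge3$ by replacing every edge with the same number $t\geq 1$ of parallel edges.

\begin{thm}\label{t:torelli}
Let $G$ and $G'$ be bridgeless graphs, and suppose that $G$ is 2-connected. The following are equivalent:
\begin{enumerate}
\item $G$ and $G'$ are isomorphic;
\item $G$ and $G'$ have the same $L$-functions;
\item some degree-preserving isomorphism $\Pic(G)\to\Pic(G')$ preserves the Baker--Norine rank; and
\item some degree-preserving isomorphism $\Pic(G)\to\Pic(G')$ carries $W(G)$ onto $W(G')$.
\end{enumerate}
Unless $G$ is a uniform cycle, every isomorphism as in \textup{(4)} is induced by an isomorphism of graphs.
\end{thm}

The terms in (2) and (3) are defined in \S\ref{ss:rank}. Theorem \ref{t:torelli} follows from a classification of all graphs with a given Laplacian lattice, which we state next.

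\subsection{From divisors to lattices.}

Two operations on a graph preserve both its vertex set and its Laplacian lattice.

\smallskip
\noindent\emph{Slides.} Let $u$ be a vertex, $C$ a component of $G-u$, and $w$ a vertex outside $C\cup\{u\}$. Let $m$ be the greatest common divisor of the numbers of edges from $u$ to the individual vertices of $C$. If $m(u-w)\in\Lambda(G)$, replace every edge $ux$ with $x\in C$ by an edge $wx$.

\smallskip
\noindent\emph{Twists.} Suppose that a block of $G$ is a uniform cycle, in which $v_i$ is joined to $v_{i+1}$ by $t$ edges for each $i\in\Z/n$. Choose a unit $k\in\Z/n$, and join $v_i$ to $v_{i+k}$ by $t$ edges instead.

\smallskip
The pair of graphs in \cite[Ex.~4.5]{LL} differ by a slide with $m=2$. The simplest non-trivial twist turns a pentagon into a pentagram.

\begin{thm}\label{t:main}
Two graphs on the same vertex set have the same Laplacian lattice if and only if they are related by a sequence of slides and twists.
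\end{thm}

Other Torelli theorems for graphs start from metric information. Caporaso--Viviani \cite{CV} and Su--Wagner \cite{SW} use the inner product on the lattice of integral flows, and Greene \cite{Gre} uses the minimal norms of its characteristic covectors. In each case one recovers the graph up to 2-isomorphism. Theorem \ref{t:main} uses no inner product, and the Laplacian lattice does not in general supply one. Indeed, it does not determine effective resistances even modulo $1$: two vertices at resistance $4/5$ in a pentagon are at resistance $6/5$ in the pentagram.

\subsection{Prospectus on Theorem \ref{t:main}.}

Suppose that $\Lambda(G)=\Lambda(G')$. Each row of the Laplacian of $G'$ is then the Laplacian of an integer-valued potential on $G$, and vice versa. We study these potentials with the maximum principle, a standard tool in chip-firing.

A cut-vertex of $G'$ splits the lattice as a direct sum. We show that each block of $G$, apart from one of its vertices, lies on one side of this splitting. Slides then give $G$ the same cut-vertex, and induction reduces the problem to 2-connected graphs.

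In that case, two vertices that are adjacent in $G'$ but not in $G$ must separate $G$. A smallest piece cut off in this way contains a vertex with just two neighbors, and such vertices propagate along a path. Finally, a congruence shows that $G'$ visits the vertices of this path in arithmetic progression, which forces $G$ to be a uniform cycle.

\subsection{Repercussions of Theorem \ref{t:main}.}

First, slides and twists preserve the isomorphism types of blocks.

\begin{cor}\label{c:blocks}
If $\Lambda(G)=\Lambda(G')$, then the blocks of $G$ and $G'$ are isomorphic in pairs. In particular, $G$ and $G'$ are 2-isomorphic.
\end{cor}

Thus, the $L$-functions of any bridgeless graph determine its cycle matroid, and with it the Tutte polynomial and the lattice of flows. Beyond this they miss only what slides and twists can alter. Corollary \ref{c:blocks} also applies to the homogeneous toppling ideal of a graph (cf.~\cite{CRS}), since this is the lattice ideal of $\Lambda(G)$.

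Second, for simple bridgeless graphs we can count the graphs with a given lattice exactly. Here $\varphi$ denotes Euler's function.

\begin{cor}\label{c:count}
Let $G$ be simple and bridgeless, and let $n_1,\dots,n_s$ be the lengths of those blocks of $G$ that are cycles. Exactly $\prod_i(\varphi(n_i)/2)$ graphs on the vertex set of $G$ have Laplacian lattice $\Lambda(G)$.
\end{cor}

These graphs need not be isomorphic: attach triangles to two adjacent vertices of a pentagon, and then twist the pentagon. So 2-connectivity is needed in Theorem \ref{t:torelli} even for simple graphs.

Third, the Laplacian of the Tait graph of an alternating link diagram is, up to sign, its unreduced Goeritz matrix. We use the same checkerboard convention for all diagrams.

\begin{cor}\label{c:links}
Two connected, reduced alternating diagrams are mutants if, for some orderings of their black regions, their unreduced Goeritz matrices have the same row span over $\Z$.
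\end{cor}

Lastly, the classical Torelli theorem uses the theta divisor in place of the curve. One cannot make this substitution in Theorem \ref{t:torelli}, as Example \ref{e:theta} shows.

\subsection{Organization.}

Section \ref{s:potentials} collects facts about potentials and checks that slides and twists preserve the lattice. Section \ref{s:cycles} treats 2-connected graphs, and Section \ref{s:blocks} completes the proof of Theorem \ref{t:main}. Section \ref{s:divisors} deduces the remaining results. The proof of Theorem \ref{t:main} is self-contained, apart from the matrix-tree theorem and the block decomposition of a graph.

\section{Potentials.}\label{s:potentials}

\subsection{Preparation.}

Let $G$ have vertex set $V$. Write $a(u,v)$ for the number of edges between $u$ and $v$, and $d(v)$ for the degree of $v$. We regard two graphs on $V$ as equal if they have the same function $a$. Primes refer to a second graph $G'$, and subscripts to a subgraph.

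For $f:V\to\Z$, the divisor $\Delta f$ has coefficients
\[
\Delta f(v)=\sum_{u\in V}a(u,v)\,\bigl(f(v)-f(u)\bigr).
\]
Thus $\Lambda(G)$ is the image of $\Delta$. We call $f$ \emph{harmonic} at $v$ if $\Delta f(v)=0$. The indicator function $\one_v$ satisfies
\[
\Delta\one_v=d(v)\,v-A_v,\qquad\text{where } A_v=\sum_{u}a(u,v)\,u .
\]
A divisor is \emph{effective} if its coefficients are non-negative. By the matrix-tree theorem, the index of $\Lambda(G)$ in the group of degree zero divisors is the number $\kappa(G)$ of spanning trees.

A \emph{block} is a maximal 2-connected subgraph; it may consist of two vertices and the edges between them. For a block $B$, let $\pi_B$ send each vertex of $G$ to the nearest vertex of $B$, and extend $\pi_B$ linearly to divisors.

\begin{lem}\label{l:sum}
\textup{(a)} Suppose that $G$ is the union of connected subgraphs $G_1,G_2$ that meet in a single vertex $c$. Let $\pi_i$ be the linear map that fixes the vertices of $G_i$ and sends all others to $c$. Then $\Lambda(G)=\Lambda(G_1)\oplus\Lambda(G_2)$, and $\pi_i$ restricts to the projection onto $\Lambda(G_i)$.

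\textup{(b)} The lattice $\Lambda(G)$ is the sum of the lattices $\Lambda(B)$ of the blocks, $\pi_B$ maps $\Lambda(G)$ onto $\Lambda(B)$, and $\kappa(G)=\prod_B\kappa(B)$.
\end{lem}

\begin{proof}
We have $\Delta f=\Delta_{G_1}f+\Delta_{G_2}f$, and any two functions on $G_1$ and $G_2$ agree at $c$ after adding a constant to one of them. The map $\pi_i$ fixes divisors on $G_i$ and kills degree zero divisors on the other subgraph. This proves (a). For (b), iterate (a), note that $\pi_B$ is constant on every other block, and note that a spanning tree of $G$ amounts to a spanning tree in each block.
\end{proof}

\subsection{The maximum principle.}

\begin{lem}\label{l:max}
Let $G$ be 2-connected, and suppose that $\Delta f=kv-E$, where $E$ is effective, non-zero, and supported away from $v$. Then $f(x)<f(v)$ for all $x\ne v$. Hence $k\ge d(v)$, and if equality holds, then $f(x)=f(v)-1$ for every neighbor $x$ of $v$.
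\end{lem}

\begin{proof}
Suppose that $f$ attains its maximum at some $x\ne v$. Since $\Delta f(x)\le0$, it attains its maximum at every neighbor of $x$. As $G-v$ is connected, it follows that $f$ is constant, contrary to $E\neq0$. The remaining claims follow from the formula for $k=\Delta f(v)$.
\end{proof}

In a 2-connected graph, every component of $G-x-y$ is adjacent to both $x$ and $y$. We use this fact freely.

\begin{lem}\label{l:harmonic}
Let $G$ be 2-connected, and let $f$ be harmonic on a component $C$ of $G-x-y$. If $f(x)=f(y)$, then $f$ takes this value on $C$. If $f(x)<f(y)$, then $f>f(x)$ on $C$.
\end{lem}

\begin{proof}
If the restriction of $f$ to $C\cup\{x,y\}$ attains its maximum or minimum at a vertex of $C$, then it does so at every neighbor of that vertex, so it is constant. Both claims follow.
\end{proof}

\subsection{Slides and twists.}

The inverse of a twist is a twist. By the next result, the inverse of a slide is a slide.

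\begin{prop}\label{p:moves}
Slides and twists preserve the Laplacian lattice.
\end{prop}

\begin{proof}
Let $G'$ result from $G$ by one of these operations. The two graphs have isomorphic blocks, so $\kappa(G)=\kappa(G')$. It therefore suffices to show that $\Lambda(G')\subset\Lambda(G)$.

For a slide, Lemma \ref{l:sum} shows that $\Lambda(G')$ is generated by $\Lambda(G-C)$ and the divisors
\[
\Delta'\one_x=\Delta\one_x+a(u,x)(u-w),\qquad x\in C .
\]
All of these lie in $\Lambda(G)$, because $m$ divides $a(u,x)$.

For a twist, we may assume by Lemma \ref{l:sum} that $G$ is itself the uniform cycle, and that $0<k<n/2$. The function $f(x)=\max\{k-\operatorname{dist}(x,v_i),0\}$ satisfies
\[
\Delta f=t(2v_i-v_{i-k}-v_{i+k})=\Delta'\one_{v_i}. \qedhere
\]
\end{proof}

\section{Cycles.}\label{s:cycles}

This section proves the 2-connected case of Theorem \ref{t:main}.

\begin{prop}\label{p:cycle}
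Let $G$ and $G'$ be 2-connected graphs on $V$ with $\Lambda(G)=\Lambda(G')$. Then either $G=G'$, or $G$ is a uniform cycle and $G'$ is a twist of it.
\end{prop}

This is clear if $|V|\le2$. For the rest of the section we fix $G$ and $G'$ as in the Proposition, with $|V|\geq3$ and common lattice $\Lambda$. Neighbors and components refer to $G$ unless we say otherwise.

\subsection{Old and new pairs.}

\begin{lem}\label{l:potential}
For each vertex $v$ we have $d(v)=d'(v)$. Moreover, there is a function $p_v:V\to\Z_{\ge0}$ that vanishes at $v$ and its neighbors and satisfies
\[
\Delta p_v=A'_v-A_v .
\]
\end{lem}

\begin{proof}
Write $d'(v)v-A'_v=\Delta f$. Lemma \ref{l:max} gives $d'(v)\ge d(v)$, and equality holds by symmetry. By the same Lemma, $f(x)\le f(v)-1$ for $x\ne v$, with equality at the neighbors of $v$. Take $p_v=f(v)-1-f+\one_v$.
\end{proof}

Evaluating $\Delta p_v$ at a neighbor $u$ of $v$ gives
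\begin{equation}\label{e:out}
a(u,v)-a'(u,v)=\sum_{y}a(u,y)\,p_v(y)\ \ge\ 0 .
\end{equation}
By symmetry, if $a(u,v)$ and $a'(u,v)$ are both positive, then they are equal. So a pair $\{u,v\}$ on which $a$ and $a'$ differ is of one of two kinds. We call it \emph{old} if it is adjacent only in $G$, and \emph{new} if it is adjacent only in $G'$. We then call $u$ an old or new \emph{partner} of $v$.

A vertex is \emph{active} if it has a partner, and \emph{idle} otherwise. Since $d=d'$, an active vertex has partners of both kinds. The function $\Delta p_v$ is positive at the new partners of $v$, negative at the old ones, and zero elsewhere. In particular, $p_v$ is harmonic at every idle vertex.

\begin{lem}\label{l:separate}
If $\{v,w\}$ is new, then $G-v-w$ is disconnected, and each of its components contains an old partner of $v$. Consequently, every active vertex has at least two old partners.
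\end{lem}

\begin{proof}
Write $\Delta'(\one_v+\one_w)=\Delta f$. This divisor is non-zero because $|V|\ge3$. Its coefficients at $v$ and $w$ are non-negative and less than $d(v)$ and $d(w)$, respectively. Its other coefficients are non-positive.

Let $S$ be the set on which $f$ is maximal. A vertex of $S$ with a neighbor outside $S$ has $\Delta f>0$, so it is $v$ or $w$. Thus $S\setminus\{v,w\}$ is a union of components of $G-v-w$. This union is non-empty. Otherwise, say $v\in S$; since $v$ and $w$ are not adjacent, all neighbors of $v$ would lie outside $S$, giving $\Delta f(v)\ge d(v)$. On the other hand, any vertex with $\Delta f<0$ lies outside $S\cup\{v,w\}$. Hence $G-v-w$ is disconnected.

Now suppose that a component $C$ contains no old partner of $v$, so that $\Delta p_v\ge0$ on $C$. If $p_v$ vanishes at a vertex of $C$, then it vanishes at all neighbors of that vertex. Since $C$ contains a neighbor of $v$, it follows that $p_v$ vanishes on $C$ and at $w$. But then $\Delta p_v(w)\le0$, whereas $\Delta p_v(w)=a'(v,w)>0$.
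\end{proof}

\subsection{Segments.}

A \emph{segment} with \emph{ends} $x\ne y$ is a connected induced subgraph $H\ne G$ on a set $I\cup\{x,y\}$, where the \emph{interior} $I$ is a possibly empty union of components of $G-x-y$. The \emph{joints} of $H$ are its ends together with the vertices that separate $x$ from $y$ in $H$. Every path from $x$ to $y$ in $H$ meets the joints in the same order $x=z_0,z_1,\dots,z_r=y$.

No edge of $H$ joins two non-consecutive joints, and no component of $H-\{z_0,\dots,z_r\}$ is adjacent to two non-consecutive joints, since either would bypass a joint. Each such component is adjacent to at least two joints, as $G$ is 2-connected. Thus $H$ is a chain of segments $H_1,\dots,H_r$, where $H_i$ has ends $z_{i-1}$ and $z_i$. A cut-vertex of $H_i$ would be either a further joint of $H$ or a cut-vertex of $G$. So the $H_i$ are 2-connected, and they are the blocks of $H$.

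Call a vertex \emph{plain} if it is active, has exactly two neighbors, and is joined to each of them by the same number of edges. By Lemma \ref{l:separate}, both neighbors are old partners.

\begin{lem}\label{l:plain}
Let $z$ be active. Suppose that all edges at $z$ lie in two segments that meet only in their common end $z$ and whose interior vertices are idle. Then $z$ is plain, and its neighbors are the other ends of the two segments.
\end{lem}

\begin{proof}
Call the segments $H$ and $K$, and their other ends $x$ and $y$, respectively. These are the only possible active neighbors of $z$, so both are old partners of $z$. The function $p_x$ vanishes at $x$ and $z$, so it vanishes on $H$ by Lemma \ref{l:harmonic}. By \eqref{e:out},
\[
a(z,x)=\sum_{s\in K}a(z,s)\,p_x(s).
\]
In particular, $p_x$ does not vanish on $K$. Lemma \ref{l:harmonic} now shows that $p_x(y)>0$ and that $p_x\ge1$ on $K-z$. Hence $a(z,x)\ge d_K(z)\ge a(z,y)$. By symmetry, $a(z,y)\ge d_H(z)\ge a(z,x)$. Equality holds throughout.
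\end{proof}

\begin{lem}\label{l:dichotomy}
Let $z$ be an active vertex in the interior $I$ of a segment $H$. Either $z$ is a joint of $H$, or for some new partner $w$ of $z$, a component of $G-z-w$ is contained in $I\setminus\{z\}$.
\end{lem}

\begin{proof}
Let $x,y$ be the ends of $H$, and let $w$ be a new partner of $z$. By Lemma \ref{l:separate}, $G-z-w$ is disconnected. The graph $O=G-I$ consists of $x$, $y$, and at least one component of $G-x-y$.

If $w\in H$, then $O-w$ is connected. Some component of $G-z-w$ misses it, and that component lies in $I\setminus\{z\}$.

Suppose that $w\notin H$. Since $G-z$ is connected, every vertex of $H-z$ is connected to $x$ or $y$ within $H-z$. Since $G-w$ is connected, every vertex of $O-w$ is connected to $x$ or $y$ within $O-w$. Therefore $x$ and $y$ lie in different components of $G-z-w$, and $z$ is a joint.
\end{proof}

\begin{lem}\label{l:exists}
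If $\{v,w\}$ is new, then every component $C$ of $G-v-w$ contains a plain vertex.
\end{lem}

\begin{proof}
We may assume that $C$ is minimal under inclusion among all components cut off by new pairs. By Lemma \ref{l:separate}, $C\cup\{v,w\}$ spans a segment $H$, and $C$ contains an active vertex $z$. By Lemma \ref{l:dichotomy} and minimality, every active vertex of $C$ is a joint of $H$. Hence $z$ is a joint, and the two blocks of $H$ at $z$ have idle interiors. Apply Lemma \ref{l:plain}.
\end{proof}

\subsection{Arithmetic progressions.}

\begin{lem}\label{l:path}
If $G\ne G'$, then $G$ is the union of a 2-connected segment $P$, with ends $z_0$ and $z_r$, and a path $z_0,z_1,\dots,z_r$ that meets $P$ only in its ends. Here $r\ge2$, the vertices $z_1,\dots,z_{r-1}$ are plain, and consecutive vertices of the path are joined by the same number $t$ of edges.
\end{lem}

\begin{proof}
Since $G\ne G'$, there is a new pair, and hence a plain vertex. Among all plain vertices $u$ and all blocks $P$ of $G-u$, choose $u$ and $P$ so that $P$ has as many vertices as possible. The graph $G-u$ is a segment whose ends are the neighbors of $u$. Its blocks, together with the two bundles of parallel edges at $u$, form a cyclic chain of at least three 2-connected segments whose union is $G$.

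We claim that each segment $Q\ne P$ in this chain has an idle interior. An active interior vertex of $Q$ cannot be a joint of $Q$, since $Q$ is 2-connected. So if one exists, then Lemmas \ref{l:dichotomy} and \ref{l:exists} give a plain vertex $u'$ in the interior of $Q$. Replace $Q$ in the chain by a path between its ends that avoids $u'$. The result is a 2-connected subgraph of $G-u'$ that contains both $P$ and $u$. This contradicts the choice of $P$.

Label the ends of the segments $z_0,\dots,z_r$ in cyclic order, so that $P$ has ends $z_0$ and $z_r$. Then $u$ is one of $z_1,\dots,z_{r-1}$. If $0<i<r$ and $z_i$ is active, then by Lemma \ref{l:plain} it is plain, with neighbors $z_{i-1}$ and $z_{i+1}$. These neighbors are its old partners, so they are active too. Starting from $u$, we conclude that $z_1,\dots,z_{r-1}$ are all plain.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:cycle}]
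Suppose that $G\ne G'$, and keep the notation of Lemma \ref{l:path}. Put $Z=\{z_0,\dots,z_r\}$.

First we describe $G'$ at $z_i$, for $0<i<r$. Both neighbors of $z_i$ in $G$ are old partners, so all of its neighbors in $G'$ are new partners. Deleting $z_i$ and an interior vertex of $P$ does not disconnect $G$. By Lemma \ref{l:separate}, the new partners of $z_i$ therefore lie in $Z$. Next, every divisor in $\Lambda(G)$ has $z_i$-coefficient divisible by $t$, so $t$ divides $a'(z_i,w)$ for all $w$. Since $d'(z_i)=2t$ and $G'$ is 2-connected, $z_i$ has exactly two neighbors in $G'$, and it is joined to each by $t$ edges.

Now let $p=p_{z_1}$. All partners of $z_1$ lie in $Z$, so $p$ is harmonic on the interior of $P$. We have $p(z_0)=p(z_1)=0$, and \eqref{e:out} gives
\begin{equation}\label{e:current}
t=\sum_{y\in P}a(z_0,y)\,p(y).
\end{equation}
By Lemma \ref{l:harmonic}, the integer $\ell=p(z_r)$ is positive and $p\ge1$ on $P-z_0$. Thus $d_P(z_0)\le t$, so $d(z_0)\le2t$. By symmetry, $d(z_r)\le2t$.

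Equation \eqref{e:current} also shows that $\Delta_Pp=t(z_r-z_0)$. Put $N=r+\ell$, and define $\theta:V\to\Z$ by $\theta(z_i)=i$ for $0\le i<r$ and $\theta=-p$ on $P$. Then $\theta(z_i)\equiv i\pmod N$ for $0\le i\le r$, and direct calculation gives
\[
\Delta\theta=tN(z_{r-1}-z_r).
\]
Since $\Delta$ is symmetric, $\sum_v\theta(v)D(v)\equiv0\pmod{tN}$ for every $D\in\Lambda$. In particular,
\begin{equation}\label{e:ap}
t(2z_i-z_j-z_k)\in\Lambda\quad\Longrightarrow\quad j+k\equiv2i\pmod N .
\end{equation}

In $G'$, the vertices $z_1,\dots,z_{r-1}$ are partitioned into the interiors of paths from $z_0$ to $z_r$, with consecutive vertices joined by $t$ edges. Indeed, a cycle avoiding $z_0$ and $z_r$ would be a component of $G'$, and a path returning to its starting point would make that point a cut-vertex. Since $d'(z_0)\le2t$, there are one or two such paths. By \eqref{e:ap}, the indices along each of them form an arithmetic progression modulo $N$.

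Suppose that there is only one path. Its indices $0,k,2k,\dots,rk$ then run through $\{0,1,\dots,r\}$ modulo $N$, and $rk\equiv r$. The pair $\{z_0,z_1\}$ is old, so we may take $2\le k<r$. Hence $k-1\equiv jk$ for some $1\le j\le r$. It follows that $-1\equiv(j-1)k$ is congruent to an element of $\{0,\dots,r\}$, so $N=r+1$. But then $rk\equiv r$ gives $k\equiv1$, a contradiction.

So there are two paths. They use all edges of $G'$ at $z_0$ and $z_r$, so $V=Z$ and $G'$ is a uniform cycle. The segment $P$ consists of $d(z_0)-t=t$ parallel edges, so $G$ is a uniform cycle as well, and \eqref{e:current} gives $\ell=1$. Thus $N=|V|$, and \eqref{e:ap} applies at every vertex of $G'$. The indices around $G'$ form an arithmetic progression that exhausts $\Z/N$, so its common difference is a unit. Hence $G'$ is a twist of $G$.
\end{proof}

\section{Blocks.}\label{s:blocks}

\subsection{Splitting the lattice.}

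Suppose that $\Lambda(G)=\Lambda(G')=\Lambda$ and that $G'$ has a cut-vertex $c$. Write $G'=G'_1\cup G'_2$, where the $G'_i$ are connected, meet only in $c$, and have at least two vertices each. Let $V_i$ be the vertex set of $G'_i$, and give the vertices of $V_i\setminus\{c\}$ the \emph{color} $i$. By Lemma \ref{l:sum}, the maps $\pi_1,\pi_2$ attached to this splitting carry $\Lambda$ into itself.

The \emph{root} of a block $B$ of $G$ is the vertex $b=\pi_B(c)$. Every vertex of $B-b$ has a color.

\begin{lem}\label{l:color}
If $B$ is a block of $G$ with root $b$, then all vertices of $B-b$ have the same color.
\end{lem}

\begin{proof}
Suppose not. Start at a neighbor of $b$ in $B$, and walk in the connected graph $B-b$ until first reaching a vertex $v$ that has a neighbor of the opposite color in $B-b$. Say that $v$ has color $1$. We obtain a path $\gamma$ in $B$ from $b$ to $v$ whose vertices other than $b$ all have color $1$.

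Write $\Delta_B\one_v=d_B(v)v-A$. Let $E\ne0$ be the part of $A$ supported on the vertices of color $2$ in $B-b$, and let $k=\deg E$. By Lemma \ref{l:sum},
\[
\pi_B\pi_2(\Delta_B\one_v)=kb-E
\]
lies in $\Lambda(B)$. Write it as $\Delta_Bf$. Then
\[
\Delta_B(\one_v-f)=d_B(v)\,v-(A-E+kb).
\]
The divisor in parentheses is effective, non-zero, and supported away from $v$. The equality case of Lemma \ref{l:max} shows that $f(x)=f(v)$ for every neighbor $x$ of $v$ in $B$.

The function $f$ is not constant, so it attains its minimum at some vertex where $\Delta_Bf<0$. This vertex lies in the support of $E$, so it is a neighbor of $v$. Hence $f$ attains its minimum at $v$. Since $f$ is harmonic at every vertex of $\gamma$ other than $b$, the minimum propagates along $\gamma$ to $b$. However, $f$ has a strict maximum at $b$, by Lemma \ref{l:max}. This is a contradiction.
\end{proof}

\begin{prop}\label{p:split}
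A sequence of slides transforms $G$ into a graph $G_1\cup G_2$, where $G_i$ is a connected graph on $V_i$ with $\Lambda(G_i)=\Lambda(G'_i)$.
\end{prop}

\begin{proof}
Suppose that some edge of $G$ joins vertices of opposite colors, and let $B$ be the block that contains it. By Lemma \ref{l:color}, one endpoint is the root $b$, and $b\ne c$. Say that $b$ has color $1$ and $B-b$ has color $2$. For each $x\in B-b$, we have
\[
\pi_1(\Delta_B\one_x)=a(b,x)(c-b)\in\Lambda .
\]
Hence $m(b-c)\in\Lambda$, where $m$ is the greatest common divisor of these numbers $a(b,x)$.

Let $C$ be the component of $G-b$ that contains $B-b$. It does not contain $c$, and the edges from $b$ to $C$ are exactly the edges of $B$ at $b$. So we may slide $C$ from $b$ to $c$. This preserves $\Lambda$ and reduces the number of edges that join vertices of opposite colors.

After finitely many such steps, every edge lies within $V_1$ or within $V_2$. The resulting graph is a union $G_1\cup G_2$ of connected graphs on $V_1$ and $V_2$, and Lemma \ref{l:sum} gives $\Lambda(G_i)=\pi_i(\Lambda)=\Lambda(G'_i)$.
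\end{proof}

\subsection{The classification.}

\begin{proof}[Proof of Theorem \ref{t:main}]
One direction is Proposition \ref{p:moves}. For the other, suppose that $\Lambda(G)=\Lambda(G')$, and induct on $|V|$. If both graphs are 2-connected, apply Proposition \ref{p:cycle}. Otherwise, since the operations are reversible, we may assume that $G'$ has a cut-vertex $c$. By Proposition \ref{p:split}, we may further assume that $G=G_1\cup G_2$ with $\Lambda(G_i)=\Lambda(G'_i)$. By induction, slides and twists transform each $G_i$ into $G'_i$.

It remains to see that these are operations on the union. This is clear for twists. Consider a slide of a component $C$ of $G_1-u$. If $c\notin C$, then $C$ is also a component of $G-u$. If $c\in C$, then $C\cup V_2$ is a component of $G-u$, and it has the same edges to $u$ as $C$ does. As $\Lambda(G_1)\subset\Lambda(G)$, the same replacement of edges is a slide of $G$ in either case. The same reasoning applies to $G_2$.
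\end{proof}

\section{Divisors.}\label{s:divisors}

\subsection{Ranks and $L$-functions.}\label{ss:rank}

A divisor class is \emph{effective} if it contains an effective divisor. The Baker--Norine \emph{rank} $\rk(D)$ is one less than the least degree of an effective divisor $E$ for which $D-E$ is not an effective class \cite{BN}. Thus, $W(G)$ consists of the classes of degree one and non-negative rank.

Given a class $D_1$ of degree one and a character $\chi$ of $\Jac(G)$, Labib and Lei \cite{LL} define
\[
L(G,\chi,D_1)=\sum_{D\in\Pic(G)}\frac{Y^{\rk(D)+1}-1}{Y-1}\;\chi\bigl(D-\deg(D)D_1\bigr)\,X^{\deg(D)} .
\]
We say that $G$ and $G'$ \emph{have the same $L$-functions} if there are an isomorphism $\psi:\Jac(G)\to\Jac(G')$ and classes $D_1,D_1'$ of degree one such that $L(G,\chi\circ\psi,D_1)=L(G',\chi,D'_1)$ for every character $\chi$ of $\Jac(G')$.

The next fact is well known \cite{BN}.

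\begin{lem}\label{l:inject}
The Abel--Jacobi map of a bridgeless graph is injective.
\end{lem}

\begin{proof}
Suppose that $u-w=\Delta f$ with $u\ne w$, and let $S$ be the set on which $f$ is maximal. The number of edges leaving $S$ is at most $\sum_{v\in S}\Delta f(v)\le1$. So $G$ has a bridge.
\end{proof}

\subsection{The corollaries.}

Corollary \ref{c:blocks} is immediate from Theorem \ref{t:main}.

\begin{proof}[Proof of Corollary \ref{c:count}]
In a simple graph, every slide has $m=1$. By Lemma \ref{l:inject}, a simple, bridgeless graph therefore admits no slide. Twists keep the graph simple and bridgeless, and they act independently on the blocks. An $n$-cycle has $\varphi(n)/2$ twists, counting itself, and a composite of twists is a twist. Apply Theorem \ref{t:main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:links}]
The two Tait graphs have the same Laplacian lattice, so they are 2-isomorphic by Corollary \ref{c:blocks}. Greene showed that 2-isomorphic Tait graphs come from mutant diagrams, provided that the diagrams are connected, reduced, and alternating \cite[\S4]{Gre}.
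\end{proof}

\subsection{The theta divisor.}

Let $g=|E(G)|-|V|+1$. The \emph{theta divisor} of $G$ is the set of effective classes of degree $g-1$. Given a linear order on $V$, let $\nu$ be the divisor whose coefficient at $v$ is one less than the number of edges from $v$ to earlier vertices. Baker and Norine showed that the non-effective classes of degree $g-1$ are exactly the classes of these divisors $\nu$ \cite[\S3]{BN}.

\begin{ex}\label{e:theta}
Let $G$ and $G'$ be triangles with edge multiplicities $(1,5,6)$ and $(2,3,7)$. They are 2-connected and bridgeless, and they are not 2-isomorphic. Each has $g=10$ and $41$ spanning trees, so each Jacobian is cyclic of prime order $41$.

Moving the first vertex $v$ of a linear order to the end changes $\nu$ by $\Delta\one_v$. Exchanging the first two vertices $u,v$ changes it by $\pm a(u,v)(u-v)$, which is non-zero in the Jacobian by Lemma \ref{l:inject}. So each theta divisor omits exactly two classes. Any two pairs of points in $\Z/41$ are related by an affine bijection. Hence some degree-preserving isomorphism $\Pic(G)\to\Pic(G')$ carries one theta divisor onto the other.
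\end{ex}

\subsection{The Torelli theorem.}

\begin{proof}[Proof of Theorem \ref{t:torelli}]
The implication (1)$\implies$(2) is clear. The implication (2)$\implies$(3) is due to Labib and Lei \cite[Thm.~4.3]{LL}: extend $\psi$ to $\Pic(G)$ by sending $D_1$ to $D_1'$, and apply Fourier inversion to the coefficient of each power of $X$. The implication (3)$\implies$(4) follows from the description of $W(G)$ in terms of degree and rank.

Suppose that $\Psi$ is an isomorphism as in (4). By Lemma \ref{l:inject}, it restricts to a bijection between the vertex sets of $G$ and $G'$, which we use to identify them. The Laplacian lattice is the group of relations among the classes of the vertices, so $\Lambda(G)=\Lambda(G')$. By Theorem \ref{t:main}, slides and twists transform $G$ into $G'$.

A 2-connected graph admits no slide, and it admits a twist only if it is a uniform cycle. If $G$ is not a uniform cycle, then $G=G'$, so $\Psi$ is induced by an isomorphism of graphs. If $G$ is a uniform cycle, then $G'$ is a uniform cycle of the same length and multiplicity. In both cases $G\cong G'$.
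\end{proof}

\begin{thebibliography}{BdlHN97}

\bibitem[BdlHN97]{BHN}
R.~Bacher, P.~de~la Harpe, and T.~Nagnibeda, \emph{The lattice of integral flows and the lattice of integral cuts on a finite graph}, Bull. Soc. Math. France \textbf{125} (1997), 167--198.

\bibitem[BN07]{BN}
M.~Baker and S.~Norine, \emph{Riemann--Roch and Abel--Jacobi theory on a finite graph}, Adv. Math. \textbf{215} (2007), 766--788.

\bibitem[BV20]{BV}
J.~Booher and J.~F. Voloch, \emph{Recovering algebraic curves from $L$-functions of Hilbert class fields}, Res. Number Theory \textbf{6} (2020).

\bibitem[CV10]{CV}
L.~Caporaso and F.~Viviani, \emph{Torelli theorem for graphs and tropical curves}, Duke Math. J. \textbf{153} (2010), 129--171.

\bibitem[CRS02]{CRS}
R.~Cori, D.~Rossin, and B.~Salvy, \emph{Polynomial ideals for sandpiles and their Gr\"obner bases}, Theoret. Comput. Sci. \textbf{276} (2002), 1--15.

\bibitem[Gre13]{Gre}
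J.~E. Greene, \emph{Lattices, graphs, and Conway mutation}, Invent. Math. \textbf{192} (2013), 717--750; section numbers refer to arXiv:1103.0487.

\bibitem[LL26]{LL}
D.~Labib and A.~Lei, \emph{Recovering Laplacian lattices from $L$-functions of graphs}, arXiv:2608.29981 (2026).

\bibitem[Lor12]{Lor}
D.~Lorenzini, \emph{Two-variable zeta-functions on graphs and Riemann--Roch theorems}, Int. Math. Res. Not. IMRN (2012), 5100--5131.

\bibitem[Man13]{Man}
M.~Manjunath, \emph{The Laplacian lattice of a graph under a simplicial distance function}, European J. Combin. \textbf{34} (2013), 1051--1070.

\bibitem[SW10]{SW}
Y.~Su and D.~G. Wagner, \emph{The lattice of integer flows of a regular matroid}, J. Combin. Theory Ser. B \textbf{100} (2010), 691--703.

\end{thebibliography}

\end{document}
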